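\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IH}{\operatorname{IH}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\Large\bf The lower bound theorem for arbitrary polytopes}\\

{\small
\begin{quote}
\noindent {\em Abstract.}
We extend Barnette's lower bounds for the face numbers of simplicial polytopes to all convex
polytopes, with correction terms that measure how far the faces are from being simplices.
Kalai obtained this extension for edges; we prove it for faces of every dimension and determine
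when equality holds. We do the same for the generalized lower bound inequalities.
\end{quote}}

\section{Introduction}
Let $P$ be a convex polytope of dimension $d$ with $n$ vertices, and let $f_k(P)$ be its number of
$k$-dimensional faces. We count $P$ and the empty set, of dimension $-1$, among the faces.
Stanley's {\bf toric $g$-polynomial} $g(P,t)=\sum_i g_i(P)t^i$ is determined by the conditions that
$g(\emptyset,t)=1$, that $\deg g(P,t)\leq d/2$ for $P\neq\emptyset$, and that
\begin{equation}\label{rec}
t^{d+1}g(P,t^{-1})=\sum_{F\subseteq P}g(F,t)\,(t-1)^{d-\dim F},
\end{equation}
where $F$ runs over all faces \cite{St87}. We have $g_0(P)=1$ and $g_1(P)=n-d-1$. Put
$$g_i^m(P):=\sum_{\dim F=m}g_i(F).$$
Thus $g_0^m(P)=f_m(P)$, and $g_1^m(P)$ vanishes if and only if every $m$-face is a simplex.
Throughout, $\binom{p}{q}=0$ unless $0\leq q\leq p$.

The next theorem collects the known results from which we start. Part (1) is due to Barnette
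\cite{Ba71,Ba73}. Part (2) is due to Kalai \cite{Ka87}, using a rigidity theorem of Whiteley \cite{Wh}.
The nonnegativity in part (3) was proved by Stanley \cite{St87} for rational polytopes and by Karu
\cite{Karu} in general. The last assertion is due to Kalai, and its proof appears in \cite{Br}.

\begin{theorem}\label{known}
Let $P$ be a polytope of dimension $d\geq 2$ with $n$ vertices.
\begin{enumerate}
\item[{\em (1)}] If $P$ is simplicial, then $f_k(P)\geq\binom{d}{k}n-k\binom{d+1}{k+1}$ for
$1\leq k\leq d-2$, and $f_{d-1}(P)\geq (d-1)n-(d+1)(d-2)$.
\item[{\em (2)}] We have $g_2(P)=f_1(P)+g_1^2(P)-dn+\binom{d+1}{2}\geq 0$.
\item[{\em (3)}] We have $g_i(P)\geq 0$ for all $i$. If $g_i(P)=0$, then $g_{i+1}(P)=0$.
\end{enumerate}
\end{theorem}

Part (2) carries the case $k=1$ of part (1) over to arbitrary polytopes. We solve the problem of doing
this for every $k$. The inequality in part (1) below is a conjecture of Kalai
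\cite{Ka87,Ka94},\footnote{This attribution is from memory, and the author has not been able to
recheck the original wording. Kalai may also have anticipated the inequality in part (2).
Nothing in the proofs depends on this.} and the author knows of no earlier proof.

\begin{theorem}\label{main}
Let $P$ be any polytope of dimension $d$ with $n$ vertices.
\begin{enumerate}
\item[{\em (1)}] For $1\leq k\leq d-1$,
$$f_k(P)+g_1^k(P)+g_1^{k+1}(P)\;\geq\;\binom{d}{k}n-k\binom{d+1}{k+1}.$$
Equality holds if and only if $g_2(P)=0$.
\item[{\em (2)}] For $0\leq a\leq k\leq d-1$,
$$\sum_{i=0}^a\sum_{j=0}^i\binom{i}{j}g_i^{k+j}(P)\;\geq\;\sum_{i=0}^a\binom{d+1-i}{d-k}g_i(P).$$
Equality holds if and only if $g_{a+1}(P)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let $P$ be simplicial. Then Theorem \ref{main}(1) is Theorem \ref{known}(1); for $k=d-1$, note that
$g_1^d(P)=n-d-1$. Theorem \ref{main}(2) gives the lower bounds on $f_k$ that follow from the generalized
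lower bound inequalities, conjectured by McMullen and Walkup \cite{MW} and proved by Stanley \cite{St80}.
\end{remark}

\begin{remark}
For simplicial polytopes, one passes from edges to higher faces by summing over vertex figures.
In general, that sum introduces the numbers $g_2(F)$ of the faces of dimensions $k$ and $k+1$,
and they have the wrong sign for the induction. The same difficulty is visible in Equation
\eqref{deficit} below, which shows why Theorem \ref{main} is not an evident consequence of
Theorem \ref{known}(3).
\end{remark}

\begin{remark}
Other sources of linear inequalities for flag numbers include Kalai's convolutions \cite{Ka88} and
Ehrenborg's lifting theorem \cite{Eh}. The closest relative of our theorem is the inequality
$g(P,t)\geq g(F,t)\,g(P/F,t)$ of Braden and MacPherson \cite{BM}, which also comes from comparing
the intersection cohomology of $P$ with that of its faces. It treats one face at a time, whereas we
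need to bound a sum over all faces.
\end{remark}

\begin{remark}
Our strategy is borrowed from Proudfoot, Wakefield and Young \cite{PWY}. They lift the recursion for
the Kazhdan--Lusztig polynomial of a matroid to the spectral sequence of a stratification, keep a
single weight, and then exploit a structure that the numbers do not see, namely a group action.
Equation \eqref{rec} is the analogous recursion for a face lattice. We lift it using the
stratification by faces and keep a single degree. The extra structure in our case is the filtration of
each stalk by the degrees of its generators. No result of \cite{PWY} is used.
\end{remark}

Section \ref{sec:num} extracts from \eqref{rec} the identity that Theorem \ref{main}(2) truncates,
and deduces part (1) from part (2). Section \ref{sec:lift} lifts this identity to vector spaces by means of
combinatorial intersection cohomology. Section \ref{sec:trunc} truncates the lift and proves the
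inequalities, and Section \ref{sec:eq} treats equality.

\section{Numbers}\label{sec:num}
\begin{lemma}\label{identity}
For $0\leq k\leq d-1$, we have
$$\sum_{F\subseteq P}\sum_{i}\binom{i}{\dim F-k}g_i(F)=\sum_{i}\binom{d+1-i}{d-k}g_i(P).$$
\end{lemma}

\begin{proof}
Replace $t$ by $t^{-1}$ in \eqref{rec} and multiply by $t^{d+1}(1-t)^{k-d-1}$. This gives
$$\frac{g(P,t)}{(1-t)^{d+1-k}}=\sum_{F\subseteq P}\sum_i g_i(F)\,t^{\dim F+1-i}(1-t)^{k-1-\dim F}.$$
Now compare coefficients of $t^{k+1}$. A face with $\dim F<k$ contributes a polynomial of degree at
most $k$, so it plays no role.
\end{proof}

For $a\geq 0$, define
$$b_{a,k}(F):=\sum_{i\leq a}\binom{i}{\dim F-k}g_i(F)$$
and
$$D_{a,k}(P):=\sum_{F\subseteq P}b_{a,k}(F)-\sum_{i\leq a}\binom{d+1-i}{d-k}g_i(P).$$
Then $D_{a,k}(P)$ is the difference between the two sides of Theorem \ref{main}(2).
If $i>k+1$, then $\binom{d+1-i}{d-k}=0$. In that case $\binom{i}{\dim F-k}g_i(F)=0$ as well, because
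$g_i(F)\neq 0$ forces $\dim F\geq 2i$. Lemma \ref{identity} therefore gives
\begin{equation}\label{deficit}
\begin{split}
D_{a,k}(P)={}&\sum_{i=a+1}^{k+1}\left[\binom{d+1-i}{d-k}-\binom{i}{d-k}\right]g_i(P)\\
&-\sum_{i=a+1}^{k+1}\;\sum_{F\subsetneq P}\binom{i}{\dim F-k}g_i(F).
\end{split}
\end{equation}

For $a=1$, the left side of Theorem \ref{main}(2) is $f_k(P)+g_1^k(P)+g_1^{k+1}(P)$, and the right side is
$$\binom{d+1}{k+1}+\binom{d}{k}(n-d-1)=\binom{d}{k}n-k\binom{d+1}{k+1}.$$
Thus Theorem \ref{main}(1) follows from Theorem \ref{main}(2). For example, when $P$ is the $5$-cube and
$k=3$, it says that $40+160+110\geq 275$.

The case $k=d-1$ can be put in a form that is unchanged by polarity.

\begin{corollary}
Let $P$ be a polytope of dimension $d\geq 2$ with $n$ vertices and $m$ facets. The number of incidences
between vertices and facets of $P$ is at least
$$(d-1)(n+m)-(d+1)(d-2),$$
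with equality if and only if $g_2(P)=0$.
\end{corollary}

\begin{proof}
The number of incidences is $g_1^{d-1}(P)+dm$. Substitute this and $g_1^d(P)=n-d-1$ into
Theorem \ref{main}(1).
\end{proof}

\section{Lifting the recursion}\label{sec:lift}
In this section we realize the two sides of Lemma \ref{identity} as the dimensions of a filtered
vector space and of its associated graded space.

Place $P$ in an affine hyperplane of $V=\R^{d+1}$ that misses the origin. For a face $F$, let $V_F$ be its
linear span, let $r_F:=\dim V_F=\dim F+1$, and let $A_F:=\Sym(V_F^*)$, with linear forms in degree~$1$.
Each $A_F$ is a quotient of $A:=A_P$, and $\mm$ denotes the homogeneous maximal ideal of $A$.
All modules are graded. A {\bf subcomplex} is a set of faces that is closed under passing to smaller faces,
and $\partial F$ is the subcomplex of faces strictly contained in $F$.

We recall the sheaf of Barthel, Brasselet, Fieseler and Kaup \cite{BBFK02} and of Bressler and Lunts \cite{BL03}.
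It consists of an $A_F$-module $L_F$ for each face, together with compatible restriction maps $L_F\to L_G$
for $G\subseteq F$. For a subcomplex $\Delta$, let $L(\Delta)$ be the module of compatible families
$(x_F)_{F\in\Delta}$. The construction is inductive: $L_\emptyset=\R$, and for $F\neq\emptyset$ the map
$L_F\to L(\partial F)$ is a minimal free cover over $A_F$. Put
$$L_F^!:=\ker\big(L_F\to L(\partial F)\big),\qquad L_\emptyset^!:=\R.$$
Minimality means that $L_F^!\subseteq\mm L_F$ for $F\neq\emptyset$. If $F$ is a maximal face of $\Delta$, then
the sequence
\begin{equation}\label{ses}
0\to L_F^!\to L(\Delta)\to L(\Delta\sm\{F\})\to 0
\end{equation}
is exact. In particular, restriction to a smaller subcomplex is always surjective.

Let $F$ be a nonempty face and $\omega$ a point of its relative interior. Let $B\subset A_F$ be the subring
generated by the linear forms vanishing at $\omega$, and let $\ell$ be a linear form with $\ell(\omega)=1$,
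so that $A_F=B[\ell]$. The cones over the faces in $\partial F$ project to a complete fan in $V_F/\R\omega$,
on which $\ell$ becomes a strictly convex conewise linear function. We need the following facts about
this fan. Part (1) is from \cite{BBFK02,BL03}. Part (2) is Karu's hard Lefschetz theorem \cite{Karu}, with the
computation of Betti numbers that it implies. Part (3) is Poincar\'e duality \cite{BBFK05,BL05}.
See \cite{Br} for a survey.

\begin{theorem}\label{karu}
With this notation, the following statements hold.
\begin{enumerate}
\item[{\em (1)}] $L(\partial F)$ is a finitely generated free $B$-module.
\item[{\em (2)}] The $\R[\ell]$-module $\IH(F):=L(\partial F)/B_+L(\partial F)$ is a direct sum of cyclic modules.
For each $i<r_F/2$ there are $g_i(F)$ summands that are generated in degree $i$ and isomorphic to
$\R[\ell]/(\ell^{\,r_F-2i})$, and there are no others.
\item[{\em (3)}] There is a perfect $B$-bilinear pairing $L(\partial F)\times L(\partial F)\to B$
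of degree $-\dim F$ for which $\ell$ is self-adjoint.
\end{enumerate}
\end{theorem}

The next lemma is a standard consequence, going back to Bernstein and Lunts \cite{BeL} in the rational case.

\begin{lemma}\label{free}
The $A_F$-modules $L_F$ and $L_F^!$ are free. For each $i$, the first has $g_i(F)$ generators in degree $i$,
and the second has $g_i(F)$ generators in degree $r_F-i$.

If $F\neq\emptyset$, their reductions modulo $B_+$ have homogeneous $\R[\ell]$-bases in which the inclusion
$L_F^!\to L_F$ is diagonal, sending each basis vector of degree $r_F-i$ to $\ell^{\,r_F-2i}$ times a basis
vector of degree $i$.
\end{lemma}

\begin{proof}
The case $F=\emptyset$ is clear. Otherwise, the sequence $0\to L_F^!\to L_F\to L(\partial F)\to 0$ splits over $B$
by Theorem \ref{karu}(1). Hence $L_F^!$ is free over $B$, and
$$0\to L_F^!/B_+L_F^!\to L_F/B_+L_F\to\IH(F)\to 0$$
is exact. The first term is a submodule of a finitely generated free $\R[\ell]$-module, so it is free.
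Since $B_+$ is generated by a regular sequence on $L_F^!$, it follows that $L_F^!$ is free over $A_F$.
The displayed sequence is a minimal free resolution of $\IH(F)$. By uniqueness of such resolutions, it is
isomorphic to the diagonal one that Theorem \ref{karu}(2) provides.
\end{proof}

Now fix $0\leq k\leq d-1$. Choose linear forms $\theta=(\theta_1,\ldots,\theta_k)$ on $V$ whose restrictions to
each $V_F$ have rank $\min(k,r_F)$. For an $A$-module $M$, put
$$W(M):=(M/\theta M)_{k+1}.$$
Such quotients are dual to the stress spaces of Lee \cite{Lee} when $M$ is a face ring.
If $r_F>k$, then $A_F/\theta A_F$ is a polynomial ring in $r_F-k$ variables. For a free $A_F$-module $M$,
it follows that
\begin{equation}\label{count}
\text{a generator of degree $e$ contributes }\binom{r_F-e}{\dim F-k}\text{ to }\dim W(M).
\end{equation}

\begin{proposition}\label{lift}
If $F$ is a maximal face of a subcomplex $\Delta$, then the sequence
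$$0\to W(L_F^!)\to W(L(\Delta))\to W(L(\Delta\sm\{F\}))\to 0$$
is exact. Moreover, $\dim W(L_F^!)=\sum_i\binom{i}{\dim F-k}g_i(F)$.
\end{proposition}

\begin{proof}
Consider the Koszul homology $H_p(\theta;L_F^!)$. If $r_F\geq k$, then $\theta$ is a regular sequence on the free
$A_F$-module $L_F^!$, so this homology vanishes for $p>0$. If $r_F\leq k$, then $\theta$ spans $V_F^*$, and
$$H_p(\theta;L_F^!)\;\cong\;\wedge^p\,\R^{k-r_F}\otimes L_F^!/\mm L_F^!,$$
with the first factor in degree $p$. By Lemma \ref{free}, the second factor lies in degrees at most $r_F$.
The product therefore lies in degrees at most $k$.

In both cases $H_p(\theta;L_F^!)_{k+1}=0$ for all $p>0$. By \eqref{ses} and induction on the number of faces,
the same holds for $L(\Delta)$ for every subcomplex $\Delta$. The long exact sequence of \eqref{ses} now gives
the first assertion. The dimension formula follows from \eqref{count} when $r_F>k$, and both of its sides are zero
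when $r_F\leq k$.
\end{proof}

\begin{remark}
Filtering $L_P$ by faces gives a spectral sequence whose first page is $\bigoplus_F H_*(\theta;L_F^!)$.
We have shown that it collapses in degree $k+1$, so that $W(L_P)$ has a filtration with quotients $W(L_F^!)$.
Taking dimensions recovers Lemma \ref{identity}.
\end{remark}

\section{Truncating the lifted recursion}\label{sec:trunc}
In this section we prove the inequality in Theorem \ref{main}(2). Fix $a\geq 0$. For each face $F$, let
$L_F^{\leq a}\subseteq L_F$ be the submodule generated by the elements of degree at most $a$, and let
$J_F\subseteq L_F^!$ be the submodule generated by the elements of degree less than $r_F-a$.
Both are free direct summands. In the indexing of Lemma \ref{free}, the first is spanned by the generators with
$i\leq a$ and the second by those with $i>a$. Restriction maps preserve degrees, so they carry $L_F^{\leq a}$ into
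$L_G^{\leq a}$.

The following lemma is a form of local hard Lefschetz; Williamson \cite{Wi} studies determinants of the same
kind for Soergel bimodules.

\begin{lemma}\label{det}
The composite
$$\beta_F:J_F\hookrightarrow L_F\twoheadrightarrow L_F/L_F^{\leq a}$$
is a map between free $A_F$-modules of equal rank, and its determinant is nonzero.
\end{lemma}

\begin{proof}
Both ranks equal $\sum_{i>a}g_i(F)$. If $F=\emptyset$, they are zero and there is nothing to prove.
Otherwise reduce modulo $B_+$. The images of $L_F^{\leq a}$ and $J_F$ are again the submodules generated in degrees
at most $a$ and less than $r_F-a$, respectively. In the bases of Lemma \ref{free}, the reduction of $\beta_F$ is therefore
diagonal, with powers of $\ell$ on the diagonal.
\end{proof}

We impose one more condition on $\theta$: for every face with $r_F>k$, the polynomial $\det\beta_F$ should not
vanish identically on $\{\theta=0\}\cap V_F$. Among the tuples that are independent on $V_F$, this is a Zariski open
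condition. It is nonempty, since we may take forms that are independent on $V_F$ and vanish at a nonzero point
where $\det\beta_F$ does not. A general $\theta$ thus meets all of our conditions at once. For such a $\theta$,
the determinant of $\beta_F$ is nonzero in the domain $A_F/\theta A_F$, and hence
\begin{equation}\label{inj}
W(\beta_F)\text{ is injective whenever }r_F>k.
\end{equation}

Put $U_F:=W(L_F^{\leq a})$. This is a subspace of $W(L_F)$, namely the kernel of the map to $W(L_F/L_F^{\leq a})$.
For $\dim F\geq k$, Equation \eqref{count} gives
\begin{equation}\label{dimU}
\dim U_F=\sum_{i\leq a}\binom{\dim F+1-i}{\dim F-k}g_i(F).
\end{equation}
For a subcomplex $\Delta$, let $U(\Delta)$ be the image of $U_P$ in $W(L(\Delta))$.

\begin{lemma}\label{key}
If $F$ is a maximal face of $\Delta$, then
$$\dim U(\Delta)-\dim U(\Delta\sm\{F\})\leq b_{a,k}(F).$$
\end{lemma}

\begin{proof}
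The left side is the dimension of the kernel $Z$ of the surjection $U(\Delta)\to U(\Delta\sm\{F\})$.
By Proposition \ref{lift}, $Z$ is a subspace of $W(L_F^!)$. If $r_F\leq k$, this space is zero and we are done.
Suppose that $r_F>k$.

The composite $L_F^!\to L(\Delta)\to L_F$ is the natural inclusion. Every element of $Z$ comes from $U_P$, so its
image in $W(L_F)$ lies in $U_F$. Thus $Z$ is killed by the map
$$W(L_F^!)\to W(L_F/L_F^{\leq a}).$$
By \eqref{inj}, this map is injective on the subspace $W(J_F)$. Hence $Z\cap W(J_F)=0$, and
$$\dim Z\leq\dim W(L_F^!)-\dim W(J_F)=b_{a,k}(F),$$
where the last equality follows from \eqref{count}.
\end{proof}

\begin{proposition}\label{mono}
We have $D_{a,k}(P)\geq 0$. If $G$ is a face of $P$ with $\dim G>k$, then $D_{a,k}(P)\geq D_{a,k}(G)$.
\end{proposition}

\begin{proof}
Start with the complex of all faces and remove maximal faces one at a time until nothing is left.
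Lemma \ref{key} gives $\dim U_P\leq\sum_{F\subseteq P}b_{a,k}(F)$. By \eqref{dimU}, this says that $D_{a,k}(P)\geq 0$.

Next remove only the faces that are not contained in $G$. The image of $U_P$ in $W(L_G)$ lies in $U_G$, so
$$\dim U_P-\dim U_G\leq\sum_{F\not\subseteq G}b_{a,k}(F).$$
By \eqref{dimU}, this is the second assertion.
\end{proof}

\section{Deciding equality}\label{sec:eq}
It remains to show that, for $a\leq k\leq d-1$, we have $D_{a,k}(P)=0$ if and only if $g_{a+1}(P)=0$.
We begin with $k=d-1$, where equality forces a splitting of the sheaf.

\begin{lemma}\label{facets}
If $D_{a,d-1}(P)=0$, then $g_i(P)=0$ for all $i>a$.
\end{lemma}

\begin{proof}
We may assume that $2a<d$. Writing $H$ for a facet of $P$, the hypothesis says that
\begin{equation}\label{ranks}
\sum_H\sum_{i\leq a}g_i(H)=\sum_{i\leq a}(d+1-2i)\,g_i(P).
\end{equation}
Apply Theorem \ref{karu} to $F=P$, and put $M:=L(\partial P)$ and $\IH:=\IH(P)$.
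Let $M'\subseteq M$ be the $A$-submodule generated by the elements of degree at most $a$.
We must show that $M'=M$, since $M/\mm M\cong L_P/\mm L_P$.

\medskip\noindent{\em Step 1: $M'$ is a direct summand of $M$ over $B$.}
For each $i\leq a$, lift the generators of degree $i$ in Theorem \ref{karu}(2) to elements $x\in M$.
The elements $\ell^jx$ with $0\leq j<d+1-2i$ form part of a $B$-basis of $M$.
Their $B$-span $M''$ lies in $M'$, and its rank is the right side of \eqref{ranks}.

On the other hand, $M'$ embeds in $\bigoplus_H L_H^{\leq a}$. Since $\omega\notin V_H$, each map $B\to A_H$ is an
isomorphism. The rank of $M'$ over $B$ is therefore at most the left side of \eqref{ranks}.
So $M'/M''$ is a torsion submodule of the free $B$-module $M/M''$, and $M'=M''$.

\medskip\noindent{\em Step 2: $M'$ is a direct summand of $M$ over $A$.}
The image $I$ of $M'$ in $\IH$ satisfies $I^m=\IH^m$ for $m\leq a$ and for $m\geq d-a$, and
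$I^m=\ell^{\,m-a}\IH^a$ for $a<m<d-a$. We claim that the pairing $I^m\times I^{d-m}\to\R$ induced by
Theorem \ref{karu}(3) is perfect. In the outer ranges it is the pairing on $\IH$ itself.
In the middle range it is identified with the form $\langle\ell^{\,d-2a}x,y\rangle$ on $\IH^a$, which is
nondegenerate by Theorem \ref{karu}(2) and (3).

The Gram determinant of a homogeneous $B$-basis of $M'$ is thus homogeneous and nonzero modulo $B_+$, so it is a unit.
Hence $M=M'\oplus (M')^\perp$. Since $\ell$ is self-adjoint, both summands are $A$-submodules.
Let $\pi:M\to M$ be the projection onto $M'$.

\medskip\noindent{\em Step 3: $\pi$ is the identity.}
For $G\in\partial P$, let $K_G$ be the kernel of the surjection $M\to L_G$. We first show that $\pi$ preserves $K_G$.
For each facet $H$, let $\nu_H$ be a linear form defining $V_H$. Since $L_H$ is free over $A_H$, the submodule $K_H$ consists
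exactly of the elements killed by $\prod_{H'\neq H}\nu_{H'}$. It is therefore preserved by $\pi$.

Next, we have $K_{G\cap G'}=K_G+K_{G'}$. Indeed, if $x\in K_{G\cap G'}$, then the family that is zero on the faces of $G$
and agrees with $x$ on the faces of $G'$ is compatible. It extends to some $y\in M$, and we have $y\in K_G$ and
$x-y\in K_{G'}$. Every proper face is an intersection of facets, so $\pi$ preserves every $K_G$.

Thus $\pi$ induces idempotents $\pi_G$ on the modules $L_G$, compatibly with restriction. We show by induction on $\dim G$
that each is the identity. This holds for $G=\emptyset$ because $M'$ contains the degree zero part of $M$.
If it holds for all faces in $\partial G$, then
$$(1-\pi_G)L_G\subseteq L_G^!\subseteq\mm L_G.$$
A direct summand of $L_G$ contained in $\mm L_G$ is zero by Nakayama's lemma. So every $\pi_G$ is the identity,
and hence so is $\pi$. This shows that $M'=M$.
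\end{proof}

We can now finish the proof of Theorem \ref{main}(2). We use the following observation: if $F\subseteq G$ and $g_i(G)=0$
for all $i>a$, then the same holds for $F$. This is because $L_F$ is a quotient of $L_G$, and so is generated in degrees at most $a$.

Suppose that $g_{a+1}(P)=0$. By Theorem \ref{known}(3), we have $g_i(P)=0$ for all $i>a$. (For $d=1$ this is trivial.)
The same then holds for every face, and \eqref{deficit} shows that $D_{a,k}(P)=0$.

Conversely, suppose that $D_{a,k}(P)=0$. By Proposition \ref{mono}, applied to $P$ and to its faces, we have
$D_{a,k}(G)=0$ for every face $G$ with $\dim G>k$. We claim that
$$g_i(G)=0\qquad\text{for every face $G$ and all $a<i\leq k+1$.}$$
For $\dim G=k+1$, Lemma \ref{facets} gives this vanishing for all $i>a$. The observation above then covers the faces of
smaller dimension. Now let $m:=\dim G>k+1$, and assume the claim for the proper faces of $G$.
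Equation \eqref{deficit} for $G$ becomes
$$0=\sum_{i=a+1}^{k+1}\left[\binom{m+1-i}{m-k}-\binom{i}{m-k}\right]g_i(G).$$
If $g_i(G)\neq 0$, then $m+1-i>i$. We also have $m+1-i\geq m-k\geq 1$, so the coefficient in brackets is positive.
Since every $g_i(G)$ is nonnegative, all of them vanish in this range, which proves the claim.
Taking $G=P$ and $i=a+1$ gives $g_{a+1}(P)=0$.\qed

\end{document}
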